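\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs,slashed}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Alg}{\mathscr{A}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\TLip}{\mathsf{T}}
\newcommand{\Dirac}{{\slashed{D}}}
\newcommand{\ISO}{\mathsf{ISO}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\cov}{\mathsf{\Lambda}^{\mathrm{cov}}}
\newcommand{\mkD}{\mathrm{mkD}}
\newcommand{\dom}[1]{\operatorname{dom}(#1)}
\newcommand{\tends}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
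\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of full isometry groups]{Gromov-Hausdorff convergence of the full isometry groups of inductive limits of metric spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bassi, Conti, Farsi and Latr\'emoli\`ere proved that certain groups of isometries of an inductive limit of quantum compact metric spaces are limits, for the covariant propinquity, of their own restrictions. We give a necessary and sufficient condition for the convergence of arbitrary closed groups of isometries, with no extension, invariance, commutation or comparability hypothesis. We then settle the convergence of the full isometry groups for the tracial Christensen-Ivan spectral triples on AF algebras. Park's groups $\Iso$ always converge. The groups $\ISO$ of all metric isometries converge for every filtration and trace if, and only if, no positive number occurs infinitely often as a difference of two eigenvalues. If the algebra has no nontrivial central projection, then $\ISO=\Iso$, and convergence holds with no condition on the eigenvalues. We obtain the same equality and convergence for noncommutative solenoids.
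\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A spectral triple $(\A,\Hilbert,\Dirac)$ is called metric when Connes' distance \cite{Connes} induces the weak* topology on the states of $\A$. The seminorm $\Lip(a)=\|[\Dirac,a]\|$ then makes $\A$ a quantum compact metric space \cite{Rieffel,Ldual}. Two groups of symmetries come with this structure. The group $\ISO(\A,\Lip)$ consists of all automorphisms which preserve $\Lip$. Its subgroup $\Iso(\A,\Hilbert,\Dirac)$, due to Park \cite{Park}, consists of those implemented by a unitary commuting with $\Dirac$. Bassi, Conti, Farsi and Latr\'emoli\`ere \cite{BCFL} proved that both groups are compact. They then studied their behavior along an inductive sequence $\A_0\subseteq\A_1\subseteq\cdots\subseteq\A_\infty$, measuring convergence with Latr\'emoli\`ere's covariant propinquity $\cov$ \cite{Lcov}.

Their results rest on the bridge builders of Farsi, Latr\'emoli\`ere and Packer \cite{FLP}. A covariant bridge builder forces covariant convergence, and a converse is stated under the assumption $M^{-1}\Lip_n\leq\Lip_\infty\leq M\Lip_n$. Their theorem on isometry groups is the following consequence. Let $\pi$ be an isometric bridge builder, and let $G_\infty$ be a closed group of isometries which commute with $\pi$ and restrict to isometries of every $\A_n$. Then the groups of restrictions converge to $G_\infty$.

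The approximating groups in that theorem are manufactured from the limit. It does not apply to isometries of $\A_n$ which fail to extend, nor to isometries of $\A_\infty$ which move the subalgebras. Among the examples of \cite{BCFL}, the only full isometry groups shown to converge are the groups $\Iso$ of UHF algebras. Our first result removes these restrictions.

\begin{theorem*}[Theorem (\ref{main-thm}) and Corollary (\ref{proj-cor})]
Let $(\A_n,\Lip_n)$, $n\in\N\cup\{\infty\}$, be any quantum compact metric spaces. For $n\in\N$, let $G_n$ be any closed subgroup of $\ISO(\A_n,\Lip_n)$. Then
\[
\lim_{n\to\infty}\cov\big((\A_n,\Lip_n,G_n),(\A_\infty,\Lip_\infty,\ISO(\A_\infty,\Lip_\infty))\big)=0
\]
if, and only if, the spaces converge for the propinquity and the groups $G_n$ converge to $\ISO(\A_\infty,\Lip_\infty)$ as mere metric spaces, for the Gromov-Hausdorff distance.

If the sequence is inductive with a bridge builder $\pi$, and restriction maps each $G_{n+1}$ into $G_n$, then $(\A_n,\Lip_n,G_n)$ converges to $(\A_\infty,\Lip_\infty,\pi^{-1}(\varprojlim G_n)\pi)$.
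\end{theorem*}

The second assertion contains the theorem on isometry groups of \cite{BCFL}. The restriction maps need not be onto, and $\pi$ need not be isometric or commute with anything. Theorem (\ref{main-thm}) also characterizes convergence to an arbitrary closed subgroup. In Theorem (\ref{converse-thm}), we replace the comparability assumption by the existence of an ordinary bridge builder.

For a given family of spectral triples, it remains to find out whether the limit has more symmetry than its approximations. Our second and principal result answers this for the triples of Christensen and Ivan \cite{CI}.

\begin{theorem*}[Theorem (\ref{AF-thm})]
Let $\A_\infty$ be a unital AF algebra with a filtration $(\A_n)_{n\in\N}$ and a faithful tracial state. Assume that the Christensen-Ivan triple given by $0=\lambda_0<\lambda_1<\cdots\to\infty$ is metric. Let $\Iso_n\subseteq\ISO_n$ be the two isometry groups of $\A_n$. The following hold, convergence being that of the actions for $\cov$.
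\begin{enumerate}
\item $\Iso_n$ converges to $\Iso_\infty$, which has finite index in $\ISO_\infty$.
\item $\ISO_n$ converges to $\ISO_\infty$ if, and only if, $\ISO_\infty$ preserves all but finitely many $\A_n$.
\item If $\A_\infty$ has no nontrivial central projection, for instance if it is simple, then $\ISO_\infty=\Iso_\infty$ and $\ISO_n$ converges to $\ISO_\infty$.
\item Fix $(\lambda_n)_{n\in\N}$. Then $\ISO_n$ converges to $\ISO_\infty$ for all such algebras, filtrations and traces if, and only if, no $s>0$ equals $\lambda_k-\lambda_l$ for infinitely many pairs $(k,l)$.
\end{enumerate}
\end{theorem*}

The condition in (4) holds whenever $\lambda_{n+1}-\lambda_n\to\infty$. The introduction of \cite{BCFL} announces the convergence of the groups $\ISO$ for AF algebras without restriction, although what is proved there concerns restrictions of subgroups of $\Iso$. The unrestricted statement is false, already on the Cantor set (Example (\ref{flip-ex})).

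The closest earlier work on (3) is by Bassi and Conti \cite{BC}. They computed $\Iso$, proved $\ISO=\Iso$ for a natural triple on the Cantor set, and showed that switches of tensor factors of the CAR algebra are not in $\ISO$. By (3), the group $\ISO$ of a UHF algebra $\bigotimes_jM_{d_j}(\C)$ with its tensor filtration is exactly $\prod_jPU(d_j)$.

The difficulty is that an element of $\ISO$ is only known to preserve norms of commutators. We recover the trace and the filtration from the behavior of $\Lip$ near projections, to first and second order. This occupies Section (\ref{AF-sec}). Section (\ref{prop-sec}) contains the general convergence results, and Section (\ref{app-sec}) combines the two. There we also prove that the full isometry groups of noncommutative solenoids converge, where \cite{BCFL} treats the dual actions. We do not determine $\ISO$ for non-tracial states or for Bunce-Deddens algebras.

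\section{The Isometry Groups of a Christensen-Ivan Spectral Triple}\label{AF-sec}

We use the definitions of \cite{BCFL}. A \emph{quantum compact metric space} $(\A,\Lip)$ is a unital C*-algebra with a lower semicontinuous seminorm, defined on a dense Jordan-Lie subalgebra $\dom{\Lip}$ of its self-adjoint part. The seminorm vanishes exactly on $\R1$ and satisfies a quasi-Leibniz inequality, with constants fixed throughout. Moreover, $\{a:\Lip(a)\leq1,\varphi(a)=0\}$ is norm compact for every state $\varphi$. By \cite[Section 2]{BCFL}, the group $\ISO(\A,\Lip)$ is compact for the bi-invariant metric
\[
\mkD_\Lip(\alpha,\beta)\coloneqq\sup\{\|\alpha(a)-\beta(a)\|:\Lip(a)\leq1\},
\]
which induces pointwise convergence, and $\Iso$ is a closed subgroup when $\Lip$ comes from a spectral triple. Groups of isometries always carry this metric.

\subsection{The Lipschitz Seminorm near a Projection}

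\begin{hypothesis}\label{AF-hyp}
Let $\C1=\A_0\subseteq\A_1\subseteq\cdots$ be finite dimensional C*-algebras, repetitions being allowed, whose union $\Alg$ is dense in $\A=\A_\infty$. Let $\tau$ be a faithful tracial state. View $\A$ inside $\Hilbert\coloneqq L^2(\A,\tau)$, with inner product $\langle x,y\rangle=\tau(x^*y)$ and norm $\|\cdot\|_2$. Let $P_n$ be the projection onto $\A_n$, and put $Q_0\coloneqq P_0$ and $Q_n\coloneqq P_n-P_{n-1}$. Let $0=\lambda_0<\lambda_1<\cdots$ tend to infinity, put $\omega_k\coloneqq\lambda_{k+1}-\lambda_k$, and set
\[
\Dirac\coloneqq\sum_{n\geq0}\lambda_nQ_n=\sum_{k\geq0}\omega_k(1-P_k).
\]
We assume that $(\A,\Hilbert,\Dirac)$ is metric, and write $\partial a\coloneqq i[\Dirac,a]$ and $\Lip(a)\coloneqq\|\partial a\|$.
\end{hypothesis}

This hypothesis is in force throughout the section. We discard the trivial case $\A=\C$ and delete initial repetitions, so that $\A_1\neq\C1$.

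The restriction $\E_n$ of $P_n$ to $\A$ is the trace preserving conditional expectation. The space $\W_n\coloneqq Q_n\Hilbert$ is a self-adjoint $\A_{n-1}$-bimodule. We have $P_naP_n=\E_n(a)P_n$, and $\A_n$ commutes with $P_k$ for $k\geq n$. Hence, as in \cite{BC,BCFL},
\begin{equation}\label{compress-eq}
\partial\E_n(a)=P_n(\partial a)P_n\qquad(a\in\dom{\Lip}).
\end{equation}
So $\Lip\circ\E_n\leq\Lip$, and the restriction of the triple to $\A_n$ has the seminorm $\Lip_n=\Lip|_{\A_n}$. The contractions $\E_n$ tend to the identity pointwise, so by compactness
\begin{equation}\label{uniform-eq}
\lim_{n\to\infty}\sup\{\|a-\E_n(a)\|:\Lip(a)\leq1\}=0.
\end{equation}
For $a\in\dom{\Lip}$, with component $a_k$ in $\W_k$, and for $x\in\A_{k-1}$, the module property gives
\begin{equation}\label{component-eq}
Q_k[\Dirac,a]x=a_k\,(\lambda_k-\Dirac)x.
\end{equation}
If $b=b^*\in\W_k$ with $k\geq1$, the compressions of $[\Dirac,b]$ by $P_{k-1}$ and by $Q_k$ vanish. Thus, with $T\coloneqq b(\lambda_k-\Dirac)P_{k-1}$,
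\begin{equation}\label{pure-eq}
[\Dirac,b]=T-T^*,\qquad\Lip(b)=\|T\|=\big\|\E_{k-1}(b^2)^{1/2}(\lambda_k-\Dirac)P_{k-1}\big\|.
\end{equation}

\begin{definition}
Let $p\in\dom{\Lip}$ be a projection other than $0$ and $1$. Put $\mu\coloneqq\Lip(p)$ and $S\coloneqq[\Dirac,p]p$, so that $S=(1-p)Sp$ and $[\Dirac,p]=S-S^*$. A \emph{norming pair} for $p$ is a pair of unit vectors $\eta\in p\Hilbert$, $\zeta\in(1-p)\Hilbert$ with $S\eta=\mu\zeta$ and $S^*\zeta=\mu\eta$.
\end{definition}

\begin{lemma}\label{variation-lemma}
Assume that $\partial p$ is compact, so that $p$ has a norming pair $(\eta,\zeta)$. For $b\in\dom{\Lip}$, put $\phi(b)\coloneqq\Re\langle\zeta,[\Dirac,b]\eta\rangle$.
\begin{enumerate}
\item We have $\phi\leq\Lip$ and $\phi(p)=\Lip(p)$. If $b$ commutes with $p$, then $\phi(b)=\mu(\langle\eta,b\eta\rangle-\langle\zeta,b\zeta\rangle)$.
\item Assume that $\mu^2$ is a simple eigenvalue of $S^*S$. For $a$ in some $\Lip$-ball about $p$, the top $f_\pm(a)$ of the spectrum of $\pm\partial a$ is a positive simple isolated eigenvalue, analytic in $a$, and $\Lip(a)=\max\{f_+(a),f_-(a)\}$. At $p$, the eigenvectors are $(\eta\pm i\zeta)/\sqrt2$, and the derivative of $f_\pm$ is
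\[
b\longmapsto\phi(b)\pm\tfrac12\big(\langle\eta,(\partial b)\eta\rangle+\langle\zeta,(\partial b)\zeta\rangle\big).
\]
\item If $p\in\A_1$ and $t\coloneqq\tau(p)$, then $\Lip$ is differentiable at $p$, with derivative
\[
\phi(b)=\lambda_1\,\tau((p-t)b)/\sqrt{t(1-t)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims in (1) are clear. By the Leibniz rule, $(1-p)[\Dirac,b]p$ equals $Sb$ if $b=pbp$, and equals $-bS$ if $b=(1-p)b(1-p)$. This gives the third claim. Assertion (2) is the perturbation theory of a simple eigenvalue \cite{Kato}.

In (3), $S=-\lambda_1(1-p)P_0p$ has rank one, with norming pair $\eta=p/\sqrt t$, $\zeta=-(1-p)/\sqrt{1-t}$. These vectors span a $\Dirac$-invariant plane. So the second term in (2) is the trace of a commutator on this plane, and vanishes. The formula for $\phi$ follows from $\Dirac p=\lambda_1(p-t)$.
\end{proof}

\subsection{Isometries which Preserve the Trace}

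By \cite[Theorem 3.1]{BC}, $\Iso(\A,\Hilbert,\Dirac)$ consists of the automorphisms which preserve $\tau$ and every $\A_n$. We show that one scalar condition on an isometry implies all of these conditions.

\begin{theorem}\label{trace-thm}
Let $1\leq n\leq\infty$, and let $\beta:\A_n\to\A$ be a unital $*$-monomorphism with $\Lip\circ\beta=\Lip$. Assume that $\tau(\beta(p))=\tau(p)$ for one projection $p\in\A_1\setminus\{0,1\}$. Then $\tau\circ\beta=\tau$, and $\beta(\A_k)=\A_k$ for every integer $k\leq n$.
\end{theorem}

\begin{proof}
Applying $[\Dirac,a]$ to the vector $1$ gives $\Lip(a)\geq\|\Dirac a\|_2\geq\lambda_1\|a-\tau(a)\|_2$. By (\ref{pure-eq}), the extreme terms are equal exactly when $a\in\A_1$. Both are the same for $\beta(p)$ as for $p$, so $\beta(p)\in\A_1$. Differentiating $\Lip\circ\beta=\Lip$ at $p$ by Lemma (\ref{variation-lemma}), we get $\tau\circ\beta((p-t)b)=\tau((p-t)b)$ for all $b\in\A_n$. Since $p-t$ is invertible, $\tau\circ\beta=\tau$.

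Let $1\leq k\leq n$, and assume that $\beta(\A_j)=\A_j$ for $j<k$. Let $e,f$ be minimal projections of $\A_{k-1}$ which are equal or orthogonal. Let $X(e,f)$ be the space of elements of $\dom{\Lip}\cap(e\A f+f\A e)$ orthogonal to $\A_{k-1}$. Minimality and the trace property give
\[
\E_{k-1}(y^2)=\|y\|_2^2\,h\quad\text{for }y\in X(e,f),\qquad\text{where }h\coloneqq\frac12\Big(\frac e{\tau(e)}+\frac f{\tau(f)}\Big).
\]
Let $\kappa(e,f)=\kappa>0$ be the norm of $R\coloneqq h^{1/2}(\lambda_k-\Dirac)$ on $P_{k-1}\Hilbert$. Choose unit vectors $x,w$ in that space with $Rx=\kappa w$ and $R^*w=\kappa x$. Then $h^{1/2}w=\kappa(\lambda_k-\Dirac)^{-1}x$, so for $j\geq k$,
\[
\langle w,h^{1/2}(\lambda_j-\Dirac)x\rangle=\kappa+(\lambda_j-\lambda_k)\,\kappa\,\langle(\lambda_k-\Dirac)^{-1}x,x\rangle.
\]
This exceeds $\kappa$ when $j>k$. The components $y_j$ of $y\in X(e,f)$ lie in $X(e,f)$, so (\ref{component-eq}) yields
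\[
\Lip(y)^2\geq\|[\Dirac,y]x\|_2^2\geq\sum_{j\geq k}\|y_j\|_2^2\,\|h^{1/2}(\lambda_j-\Dirac)x\|_2^2.
\]
Together with (\ref{pure-eq}), this shows that $y\in X(e,f)$ lies in $\W_k$ if, and only if, $\Lip(y)=\kappa(e,f)\|y\|_2$.

Now $\beta$ maps $X(e,f)$ into $X(\beta(e),\beta(f))$, preserving $\Lip$ and $\|\cdot\|_2$. It acts on $P_{k-1}\Hilbert$ as a unitary commuting with $\Dirac$, so $\kappa(\beta(e),\beta(f))=\kappa(e,f)$. Hence $\beta$ maps $X(e,f)\cap\W_k$ into $\W_k$. These spaces span $\W_k$ as $e,f$ run through a partition of unity. Therefore $\beta(\A_k)=\A_k$, which completes the induction.
\end{proof}

\begin{corollary}\label{index-cor}
The group $\Iso(\A,\Hilbert,\Dirac)$ is the stabilizer of $\tau$ in $\ISO(\A,\Lip)$. It is open and has finite index.
\end{corollary}

\begin{proof}
Apply Theorem (\ref{trace-thm}) with $n=\infty$. If $\|\alpha(p)-p\|<1$, then $\alpha(p)$ and $p$ are unitarily equivalent and have the same trace. So the subgroup is open in a compact group.
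\end{proof}

We now turn to isometries which may move the trace.

\begin{notation}
Fix $\alpha\in\ISO(\A,\Lip)$, and put $\tau'\coloneqq\tau\circ\alpha$ and $\A_n'\coloneqq\alpha^{-1}(\A_n)$. A prime marks the objects built from these data and the same $(\lambda_n)_{n\in\N}$, and never denotes a commutant. The operator $\partial'a$ is unitarily equivalent to $\partial\alpha(a)$. So both triples define the same seminorm $\Lip$, and their roles are symmetric.
\end{notation}

\subsection{Algebras without Central Projections}

We will show that $\Lip$ determines the weighted norms $\|w(\partial a)w\|$, and read off the trace from them. The weights are produced by adding elements of very high frequency to $a$.

\begin{lemma}\label{compact-lemma}
The operators $\partial a$ and $\partial'a$ are compact for all self-adjoint $a\in\Alg\cup\Alg'$.
\end{lemma}

\begin{proof}
Let $X$ be the norm closure of $\{\partial a:a=a^*\in\Alg\}$, a real Banach space of compact operators. Its bidual is its weak* closure in $\mathcal{B}(\Hilbert)$. This contains $\partial(\dom{\Lip})$ by (\ref{compress-eq}). Conversely, $\{\partial a:\Lip(a)\leq1\}$ is weak* compact, being a continuous image of the norm compact set $\{a:\Lip(a)\leq1,\tau(a)=0\}$. By Goldstine's theorem, $X^{**}=\partial(\dom{\Lip})$.

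Every closed subspace $X$ of the compact operators on a Hilbert space is an M-ideal in its bidual, and consequently every surjective linear isometry of $X^{**}$ maps $X$ onto $X$ \cite[Theorem III.1.6, Proposition III.2.2]{HWW}. We apply this to $\partial a\mapsto\partial\alpha^{\pm1}(a)$.
\end{proof}

\begin{lemma}\label{weak-lemma}
Let $K$ be a compact self-adjoint operator on a separable Hilbert space, and let $0<\eps\leq\frac12$. Let $(C_m)$ be self-adjoint operators with $\|C_m\|\leq\eps$, such that $C_m\to0$ and $C_m^2\to G$ weakly. Put $\nu\coloneqq\|e^{G/2}Ke^{G/2}\|$.
\begin{enumerate}
\item If $\nu<e^{-4\eps^3}$, then $\|K+C_m\|\leq1$ for all large $m$.
\item If $\|K+C_m\|\leq1$ for all large $m$, then $\nu\leq e^{4\eps^3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For positive invertible $R$, put $F_K(R)\coloneqq\min\{t\geq0:K\leq tR^{-1}\}$. This is increasing and positively homogeneous in $R$. It is the largest of $0$ and the spectral values of $R^{1/2}KR^{1/2}$. That operator has the same nonzero spectrum as $Y^{1/2}\operatorname{sgn}(K)Y^{1/2}$, where $Y\coloneqq|K|^{1/2}R|K|^{1/2}$. Weak convergence of a sequence of operators $R$ gives norm convergence of $Y$. So $F_K$ is weakly sequentially continuous.

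We have $\nu=\max_\pm F_{\pm K}(e^G)$. Also, $\|K+C_m\|\leq1$ if, and only if, $\max_\pm F_{\pm K}((1\mp C_m)^{-1})\leq1$. By the Neumann series, any weak cluster point $R$ of $(1\mp C_m)^{-1}$ satisfies $\|R-e^G\|\leq2\eps^3+\eps^4\leq3\eps^3$. Since $e^G\geq1$, we get $e^{-4\eps^3}e^G\leq R\leq e^{4\eps^3}e^G$. Both claims follow.
\end{proof}

\begin{lemma}\label{weight-lemma}
Assume that $e\A e\neq\C e$ for every nonzero projection $e$. Then $\|w(\partial'a)w\|\leq\|w(\partial a)w\|$ for all self-adjoint $a\in\Alg$ and all positive $w\in\Alg$.
\end{lemma}

\begin{proof}
\emph{Step 1: high frequency elements.} Fix $m\geq1$ and a minimal central projection $z$ of $\A_m$, with matrix units $(e_{ij})$ for $z\A_m$. Let $n=n(z)>m$ be least with $e_{11}\A_ne_{11}\neq\C e_{11}$. Take a nonzero self-adjoint $y$ of trace zero in this corner, and put $b_z\coloneqq\sum_ie_{i1}ye_{1i}$. Then $b_z$ lies in $\W_n$ and commutes with $\A_m$. After scaling, $\E_{n-1}(b_z^2)=\lambda_n^{-2}z$. Put $b_m\coloneqq\sum_zb_z$.

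Write $\Dirac=\min\{\Dirac,\lambda_m\}+(\Dirac-\lambda_m)_+$. Since $\E_m(b_m)=0$, the commutator of $b_m$ with the first term has norm $\|b_m(\lambda_m-\Dirac)P_m\|\leq1$. The second term commutes with $\A_m$. Its commutator with $b_m$ is therefore the direct sum of its commutators with the $b_z$, and each has norm at most $1$ by the computation in (\ref{pure-eq}). So $\Lip(b_m)\leq2$, and $\|b_m\|\to0$ by (\ref{uniform-eq}).

It follows that $\partial b_m$ and $\partial'b_m$ tend weakly to $0$. For $x\in\A_m$, we have $[\partial b_m,x]=-[b_m,\partial x]$, and likewise for $\partial'$. So both sequences asymptotically commute in norm with $\A$. Moreover $[\Dirac,b_m]x=(\Dirac b_m)x-b_m\Dirac x$ and $\E_m((\Dirac b_m)^2)=1$. Hence $(\partial b_m)^2\to1$ weakly.

Passing to a subsequence, let $Z\geq0$ be the weak limit of $(\partial'b_m)^2$. It commutes with $\A$. Right multiplications by elements of $\Alg'$ commute with $b_m$ and have bounded commutators with $\Dirac'$, so they commute with $Z$ for the same reason. Therefore $\sigma(x)\coloneqq\langle1,Zx\rangle'$ is a trace on $\A$, and $\langle x,Zx\rangle'=\sigma(x^*x)$.

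Let $a,w,g$ be self-adjoint, all in $\Alg$ or all in $\Alg'$. Assume that $w$ is positive, invertible and commutes with $g$, and that $\|g\|\leq\frac13$. For $0<\eps\leq\frac12$, put
\begin{equation}\label{am-eq}
a_m\coloneqq a+\eps\,\Re(w^{-2}gb_m).
\end{equation}
By the Leibniz rule, $w(\partial a_m)w-w(\partial a)w-\eps g\,\partial b_m\to0$ in norm, and likewise for $\partial'$. In view of Lemma (\ref{compact-lemma}), Lemma (\ref{weak-lemma}) applies to $w(\partial a_m)w$ with $G=\eps^2g^2$, and to $w(\partial'a_m)w$ with $G=\eps^2g^2Z$.

\emph{Step 2: $Z\geq1$.} Let $p\in\A_1'\setminus\{0,1\}$ be a projection. In (\ref{am-eq}), take $w=1$, $g\in p\Alg'p$, and let $a$ range over the multiples of $p$. Since $\|\partial a_m\|=\|\partial'a_m\|$, Lemma (\ref{weak-lemma}) gives
\[
\big\|e^{\eps^2g^2/2}(\partial p)e^{\eps^2g^2/2}\big\|\leq e^{8\eps^3}\big\|e^{\eps^2g^2Z/2}(\partial'p)e^{\eps^2g^2Z/2}\big\|.
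\]
Let $(\eta,\zeta)$ be a norming pair for $p$ in $\Hilbert$. The left side is at least $\Lip(p)\|e^{\eps^2g^2/2}\eta\|_2$. Since $S'$ has rank one, the norm on the right equals $\Lip(p)\|e^{\eps^2g^2Z/2}\eta'\|_2$, where $\eta'=p/\sqrt{\tau'(p)}$. Comparing the terms of order $\eps^2$ gives $\langle\eta,g^2\eta\rangle\leq\sigma(g^2)/\tau'(p)$.

By Lemma (\ref{variation-lemma})(3) for the primed triple, $\Lip$ has only one supporting functional at $p$. Part (1) of that lemma then gives $\langle\eta,g^2\eta\rangle=\tau'(g^2)/\tau'(p)$. Thus $\sigma\geq\tau'$ on $p\A p$, and likewise on $(1-p)\A(1-p)$. Both are traces, so $\sigma\geq\tau'$ on $\A$. This means that $Z\geq1$.

\emph{Step 3: iteration.} Fix $g=g^*\in\Alg$ with $\|g\|\leq\frac13$. For $t\geq0$, put $w_t\coloneqq e^{tg^2/2}$ and $N_t(a)\coloneqq\|w_t(\partial a)w_t\|$, and define $N_t'$ likewise with $\partial'$. Let $\delta(t)\geq0$ be least such that $N_t'\leq e^{\delta(t)}N_t$ on the self-adjoint part of $\Alg$. It is finite, and $\delta(0)=0$.

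Write $\delta=\delta(t)$. Let $N_{t+\eps^2}(a)<e^{-4\eps^3}$, and use (\ref{am-eq}) with $w=w_t$. For large $m$, Lemma (\ref{weak-lemma})(1) gives $N_t(a_m)\leq1$, and hence $N_t'(e^{-\delta}a_m)\leq1$. Part (2), with $G\coloneqq e^{-2\delta}\eps^2g^2Z$, gives
\[
\big\|e^{G/2}w_t(\partial'a)w_te^{G/2}\big\|\leq e^{\delta+4\eps^3}.
\]
Now $G$ commutes with $g$, and $\eps^2g^2-G\leq\eps^2\delta$ by Step 2. Therefore $N'_{t+\eps^2}(a)\leq e^{\delta+\eps^2\delta+4\eps^3}$. By homogeneity,
\[
\delta(t+\eps^2)\leq(1+\eps^2)\delta(t)+8\eps^3.
\]
Taking $J$ steps with $\eps^2=t/J$, we obtain $\delta(t)\leq8e^t\sqrt{t/J}$ for all large $J$. So $\delta(t)=0$. Every positive invertible element of $\Alg$ is a multiple of some $w_t$, and the lemma follows by continuity in $w$.
\end{proof}

\begin{theorem}\label{connected-thm}
If $\A$ has no central projection other than $0$ and $1$, then $\ISO(\A,\Lip)=\Iso(\A,\Hilbert,\Dirac)$.
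\end{theorem}

\begin{proof}
By Corollary (\ref{index-cor}), we must show that $\tau'=\tau$. Suppose first that $e\A e=\C e$ for a projection $e\neq0$. The ideal generated by $e$ is then the algebra of compact operators on some Hilbert space. It has a faithful bounded trace, so it is a matrix algebra, and its unit is central in $\A$. Thus $\A$ is a matrix algebra and has only one tracial state. We may therefore assume that Lemma (\ref{weight-lemma}) applies.

Let $p\in\A_1\setminus\{0,1\}$ be a projection, and let $x\in p\Alg p$ and $y\in(1-p)\Alg(1-p)$ be positive. With $w=x^{1/2}+y^{1/2}$, we have
\[
\|w(\partial p)w\|=\lambda_1\|y^{1/2}P_0x^{1/2}\|=\lambda_1\sqrt{\tau(x)\tau(y)}.
\]
On the other hand,
\[
-\langle y^{1/2},w[\Dirac',p]wx^{1/2}\rangle'=-\langle y,\Dirac'x\rangle'=\sum_{k\geq0}\omega_k\,\tau'(\E_k'(y)\E_k'(x)),
\]
and all the terms are nonnegative. Keeping two of them, Lemma (\ref{weight-lemma}) gives
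\begin{equation}\label{kernel-eq}
\lambda_1\tau'(x)\tau'(y)+\omega_1\tau'(\E_1'(y)\E_1'(x))\leq\lambda_1\sqrt{\tau(x)\tau(y)\tau'(x)\tau'(y)}.
\end{equation}
By continuity, this holds for all positive $x\in p\A p$ and $y\in(1-p)\A(1-p)$.

Put $r(x)\coloneqq\tau'(x)/\tau(x)$ for nonzero positive $x$. For a projection $q\neq0$, let $r^+(q)$ and $r^-(q)$ be the supremum and infimum of $r$ over $q\A q$, and let $r^\pm\coloneqq r^\pm(1)$. By (\ref{kernel-eq}), $r^+(p)r^+(1-p)\leq1$. By symmetry, $r^-(p')r^-(1-p')\geq1$ for projections $p'\in\A_1'\setminus\{0,1\}$. Both functionals are traces, so $r(x)$ is an average of the values of $r$ on the compressions of $x$ by any partition of unity. Hence we may choose $p$ minimal in $\A_1$ and $p'$ minimal in $\A_1'$ with $r^+(p)=r^+$ and $r^-(p')=r^-$. Then
\[
r^-\leq r^+(1-p)\leq1/r^+,\qquad r^+\geq r^-(1-p')\geq1/r^-.
\]
So $r^+r^-=1$. Moreover, $r$ is constantly $r^-$ on the corner of $1-p$, and constantly $r^+$ on the corner of $1-p'$.

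Suppose that $r^-<r^+$. Since $r(vv^*)=r(v^*v)$, we get $(1-p)\A(1-p')=0$. In particular, $y\coloneqq1-p\leq p'$. As $p'$ is not central, there is a nonzero $v\in p'\A(1-p')$. Then $x\coloneqq vv^*$ lies in $p\A p$ and in $p'\A p'$, and $r(x)r(y)=r^+r^-=1$. So (\ref{kernel-eq}) forces $\tau'(\E_1'(y)\E_1'(x))=0$. But $p'$ is minimal in $\A_1'$, so this number is $\tau'(x)\tau'(y)/\tau'(p')>0$. This contradiction shows that $r^-=r^+=1$.
\end{proof}

\subsection{Algebras with a Central Projection}

When there is a central projection, isometries can move both the trace and the filtration, as Example (\ref{flip-ex}) will show. We prove that they shift the eigenvalues by only finitely many amounts.

\begin{theorem}\label{shift-thm}
For every $\alpha\in\ISO(\A,\Lip)$, the set $\{\lambda_k-\lambda_l:Q_k\,\alpha^{-1}(\W_l)\neq0\}$ is finite.
\end{theorem}

\begin{proof}
By Theorem (\ref{connected-thm}), we may assume that there is a central projection $z\neq0,1$. It is unitarily equivalent, hence equal, to a projection of $\Alg$, and likewise of $\Alg'$. Fix $N$ with $z\in\A_N\cap\A_N'$.

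\emph{Step 1: the first derivative at $z$.} For the projection $z$, we have $-S=\sum_{k<N}\omega_k(1-z)P_kz$. Since $z$ is central, $-Sx\geq\lambda_1\tau(x)(1-z)$ for positive $x\in z\A_N$, and similarly for $-S^*$. So $S^*S$, which is supported on $z\A_N$, maps nonzero positive elements to positive elements invertible in $z\A_N$. By the Perron-Frobenius theorem for positive maps \cite{EHK}, its largest eigenvalue $\mu^2$ is simple. Moreover, there is a norming pair with $\eta$ and $-\zeta$ positive and invertible in $z\A_N$ and $(1-z)\A_N$, respectively.

Let $\mathfrak{C}_j$ be the commutative algebra generated by the centers of $\A_0,\ldots,\A_j$. The map $\E_{j-1}$ sends the center of $\A_j$ into that of $\A_{j-1}$, hence $\mathfrak{C}_j$ into $\mathfrak{C}_{j-1}$. So $\mathfrak{C}_N$, which contains $z$, is invariant under $\Dirac$, $S$ and $S^*$. The vector $\eta$ is a multiple of $\lim_j(S^*S/\mu^2)^jz$, so $\eta,\zeta,\Dirac\eta,\Dirac\zeta$ lie in $\mathfrak{C}_N$. Therefore $\langle\eta,(\partial b)\eta\rangle=i\tau(b[\eta,\Dirac\eta])=0$, and likewise for $\zeta$. By Lemma (\ref{variation-lemma}), both $f_+$ and $f_-$ have at $z$ the derivative
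\begin{equation}\label{first-eq}
b\longmapsto\mu\,\tau((\eta^2-\zeta^2)b).
\end{equation}

All this applies to the primed triple as well. On a small $\Lip$-ball $\mathscr{U}$ about $z$, we have $\max\{f_+,f_-\}=\max\{f_+',f_-'\}$, so the product of the four functions $f_\pm-f_\pm'$ vanishes. These functions are analytic, so one of them vanishes identically. Changing the sign of $\partial$ or $\partial'$ if needed, we may assume that $\partial a$ and $\partial'a$ have the same top eigenvalue $f(a)$ for all $a\in\mathscr{U}$. Let $\xi_a$ and $\xi_a'$ be unit eigenvectors for it.

The element $\xi\coloneqq\xi_z$ is invertible in $\A_N$, and $\rho\coloneqq\xi\xi^*=(\eta^2+\zeta^2)/2$. Replacing $b$ by $(2z-1)b$ in (\ref{first-eq}) gives $\tau(\rho\,\cdot)=\tau'(\rho'\,\cdot)$. Thus both triples define the same inner product $\mathsf{g}(b,c)\coloneqq\tau(\rho(bc+cb))$ on $\dom{\Lip}$. Also $\tau'=\tau(d\,\cdot)$, with $d\coloneqq\rho\rho'^{-1}$.

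\emph{Step 2: the second derivative.} Let $R_a$ be the inverse of $f(a)-\partial a$ on $\xi_a^\perp$, extended by zero. By \cite{Kato}, the derivative of $\xi_a$ in the direction $b$ is $R_a(\partial b)\xi_a$, for a suitable choice of phases. The Hessian of $f$ at $a$, multiplied by $f(a)$, is
\[
\mathsf{h}_a(b,c)=2f(a)\,\Re\langle R_a(\partial b)\xi_a,(\partial c)\xi_a\rangle.
\]
This form is common to the two triples. Let $a\in\mathscr{U}\cap\A_n$. Then $\xi_a\in\A_n$, and $R_a=1/f(a)$ on $\A_n^\perp$. Define
\[
Y_a(s)\coloneqq(s\xi_a-\Dirac\xi_a)(s\xi_a-\Dirac\xi_a)^*\in\A_n.
\]
By (\ref{component-eq}) and (\ref{pure-eq}), for all $c\in\dom{\Lip}$,
\begin{equation}\label{hessian-eq}
\mathsf{h}_a(b,c)=\tau\big(Y_a(\lambda_k)(bc+cb)\big)\qquad(b=b^*\in\W_k,\ k>n).
\end{equation}

Call \emph{blocks} the spaces $\A_N$ and $\W_k$, $k>N$. If $b$ lies in a block, then $\mathsf{g}(b,c)$ and $\mathsf{h}_z(b,c)$ depend only on the component of $c$ in that block, by (\ref{compress-eq}) and (\ref{hessian-eq}). So each block has a basis of self-adjoint elements $b$ satisfying $\mathsf{h}_z(b,\cdot)=\theta\,\mathsf{g}(b,\cdot)$ on $\dom{\Lip}$, for some eigenvalue $\theta$. On $\W_k$ we have $\sqrt\theta=\|b(\lambda_k\xi-\Dirac\xi)\|_2/\|b\xi\|_2$, whence
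\[
|\sqrt\theta-\lambda_k|\leq C\coloneqq\|\xi^{-1}\Dirac\xi\|.
\]
The same holds for the primed blocks, with a constant $C'$.

Call a block and a primed block \emph{linked} if they are not $\mathsf{g}$-orthogonal. Equivalently, some element of the latter has a nonzero component in the former. Linked blocks share an eigenvalue. So each block, primed or not, is linked to finitely many others, and $|\lambda_k-\lambda_l|\leq C+C'$ when $\W_k$ and $\W_l'$ are linked. In particular $\Alg=\Alg'$, and $d\in\Alg$.

\emph{Step 3: a family of conics.} Suppose that the theorem fails. There is then a sequence $\mathscr{P}$ of pairs $(k,l)$, both entries tending to infinity, for which $\W_k$ and $\W_l'$ are linked and the differences $\lambda_k-\lambda_l$ are pairwise distinct.

Choose $N_1\geq N$ with $\lambda_{N_1}>C$. Choose $N_2\geq N_1$ so that every projection $q\in\A_{N_1}$ satisfies
\begin{equation}\label{corner-eq}
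\dim q\A_{N_2}q>4\quad\text{or}\quad q\A q\subseteq\A_{N_2}.
\end{equation}
This is possible because there are finitely many such $q$ up to unitary equivalence in $\A_{N_1}$. Choose $n$ with $\A_{N_2}\subseteq\A_n'$, and a term $\B$ of the unprimed filtration which contains $\A_n'$ and $d$. After discarding finitely many pairs, we have $k>N_2$ and $l>n$, and $\W_k$, $\W_l'$ are $\B$-bimodules, for all $(k,l)\in\mathscr{P}$.

Fix a partition of unity $(e_i)$ by minimal projections of $\B$ which refines one by minimal projections of $\A_{N_2}$. Write $\tilde e_i$ for the member of the coarser partition above $e_i$. For each $(k,l)\in\mathscr{P}$, there are indices $i,j$ and elements
\begin{equation}\label{pairing-eq}
b\in e_i\W_ke_j,\qquad c\in e_j\W_l'e_i,\qquad\tau(bc)=1.
\end{equation}
Passing to a subsequence, we may assume that $i,j$ do not depend on $(k,l)$. Put
\[
\Theta(x)\coloneqq\frac{\tau(e_ix)}{\tau(e_i)}+\frac{\tau(e_jx)}{\tau(e_j)},
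\]
so that $\tau(x(bc+cb))=\Theta(x)$ for $x\in\B$. Let $a\in\mathscr{U}\cap\A_{N_2}$. We extend $\mathsf{h}_a$ complex bilinearly, and compute $\mathsf{h}_a(b,c)$ by (\ref{hessian-eq}) in each triple. This gives
\begin{equation}\label{conic-eq}
\Theta(Y_a(\lambda_k))=\Theta(d\,Y_a'(\lambda_l))\qquad((k,l)\in\mathscr{P}).
\end{equation}

Both sides are quadratic polynomials. Up to a constant, the left side is $u_a\lambda_k^2-2v_a\lambda_k$, where
\[
u_a\coloneqq\Theta(\xi_a\xi_a^*),\qquad v_a\coloneqq\Re\,\Theta(\xi_a(\Dirac\xi_a)^*).
\]
For $a$ near $z$, we have $u_a>0$. Since $\lambda_k-\lambda_l$ is bounded, the right side also has leading coefficient $u_a$. Divide (\ref{conic-eq}) by $u_a$, and subtract the same equation for $a=z$. We obtain an affine function of $(\lambda_k,\lambda_l)$ which vanishes along $\mathscr{P}$. Its two linear coefficients are opposite, because the differences are bounded. They are then zero, because the differences are distinct. Hence $v_a/u_a$ is a constant $\gamma$ for $a\in\A_{N_2}$ near $z$. Evaluating at $z$ gives $|\gamma|\leq C$.

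\emph{Step 4: the contradiction.} Let $N_1<r\leq N_2$, and let $y=y^*\in\W_r$. The derivative of $\xi_a$ at $z$ in the direction $y$ is $\pm i\mu^{-1}y(\lambda_r\xi-\Dirac\xi)$, which lies in $\W_r$. Differentiating $v_a-\gamma u_a=0$ therefore gives
\begin{equation}\label{sylvester-eq}
\Theta(yF-F^*y)=0,\qquad F\coloneqq(\lambda_r\xi-\Dirac\xi)\big((\lambda_r-2\gamma)\xi+\Dirac\xi\big)^*\in\A_N.
\end{equation}
By linearity, this holds for all $y\in\W_r$.

For every $x\in\dom{\Lip}$, we have $\langle\xi,i[\Dirac,x]\xi\rangle=-2\tau(x\,\Im(\xi(\Dirac\xi)^*))$. Comparing with (\ref{first-eq}), we find
\[
\Im F=2(\lambda_r-\gamma)\,\Im(\xi(\Dirac\xi)^*)=\pm\mu(\lambda_r-\gamma)(\eta^2-\zeta^2).
\]
This element is invertible and of constant sign on each of $z\A$ and $(1-z)\A$. Since
\[
\Im\langle y,yF-F^*y\rangle=\tau\big((y^*y+yy^*)\,\Im F\big),
\]
the map $y\mapsto yF-F^*y$ is injective on each of its invariant subspaces $z\W_r$ and $(1-z)\W_r$. So it maps $\W_r$ onto itself, and $\Theta$ vanishes on $\W_r$ by (\ref{sylvester-eq}).

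The restriction of $\Theta$ to $\A_{N_2}$ has density $\tilde e_i/\tau(\tilde e_i)+\tilde e_j/\tau(\tilde e_j)$ with respect to $\tau$. We have just shown that this density lies in $\A_{N_1}$, and so does its support $q$. Since $\dim q\A_{N_2}q\leq4$, (\ref{corner-eq}) gives $q\A q\subseteq\A_{N_2}$. But the element $b$ of (\ref{pairing-eq}) is a nonzero element of $q\A q\cap\W_k$ with $k>N_2$. This is a contradiction.
\end{proof}

\section{The Propinquity and Full Isometry Groups}\label{prop-sec}

\subsection{Limits of Groups of Isometries}

We recall the definitions from \cite{Ldual,Lcov}. A \emph{tunnel} $(\D,\TLip,p_1,p_2)$ between $(\A_1,\Lip_1)$ and $(\A_2,\Lip_2)$ is a quantum compact metric space with $*$-epimorphisms $p_j:\D\to\A_j$, such that $\Lip_j$ is the quotient of $\TLip$. Let $\mathsf{mk}_\TLip(\varphi,\psi)\coloneqq\sup\{|\varphi(d)-\psi(d)|:\TLip(d)\leq1\}$. The \emph{extent} $\chi$ is the least number such that, for $j=1,2$, every state of $\D$ is within $\chi$ of a state pulled back from $\A_j$. By compactness, every $a\in\dom{\Lip_j}$ has a lift $d$ with $\TLip(d)=\Lip_j(a)$. Evaluating at states gives
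\begin{equation}\label{norm-eq}
\|p_j(d)\|\leq\|d\|\leq\|p_j(d)\|+\chi\TLip(d).
\end{equation}

Let proper metric groups $(G_j,\delta_j)$ act on these spaces by isometries $\alpha_j^g$, and let $G_j[r]$ be the closed ball of radius $r$ about the unit. The \emph{covariant propinquity} $\cov$ is the infimum, capped at $\sqrt2/2$, of the $\eps>0$ with the following property. There are a tunnel of extent at most $\eps$ and unital maps $\varsigma_j:G_j\to G_k$ such that, for $\{j,k\}=\{1,2\}$,
\begin{gather}
\sup_{g,g'\in G_j[1/\eps]}\ \sup_{h\in G_k[1/\eps]}\big|\delta_k(\varsigma_j(g)\varsigma_j(g'),h)-\delta_j(gg',\varsigma_k(h))\big|\leq\eps,\label{isoiso-eq}\\
\sup_\varphi\ \inf_\psi\ \sup_{g\in G_j[1/\eps]}\mathsf{mk}_\TLip\big(\varphi\circ\alpha_j^g\circ p_j,\ \psi\circ\alpha_k^{\varsigma_j(g)}\circ p_k\big)\leq\eps.\label{reach-eq}
\end{gather}
Here $\varphi$ and $\psi$ range over the states of $\A_j$ and $\A_k$. A pair satisfying (\ref{isoiso-eq}) is an \emph{$\eps$-iso-iso}. By \cite{Lcov}, $\cov$ is a metric up to equivariant isometry. Convergence for $\cov$ implies convergence of the spaces for the propinquity, which means that there are tunnels with extents tending to zero. It also implies pointed Gromov-Hausdorff convergence of the groups.

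\begin{hypothesis}\label{tunnel-hyp}
The spaces $(\A_n,\Lip_n)$ converge to $(\A,\Lip)$ for the propinquity. We fix any tunnels $(\D_n,\TLip_n,p_n,q_n)$ from $(\A,\Lip)$ to $(\A_n,\Lip_n)$ with extents $\chi_n\to0$.
\end{hypothesis}

Write $a_n\tends a$ when $a_n=q_n(d_n)$ for some $(d_n)$ with $\sup_n\TLip_n(d_n)<\infty$ and $p_n(d_n)\to a$. By (\ref{norm-eq}), any lifts with bounded $\TLip_n$ then have this property. The Leibniz inequality, lower semicontinuity and compactness give the following facts.
\begin{enumerate}
\item[(a)] The relation $\tends$ respects units, linear combinations, and Jordan and Lie products. If $a_n\tends a$, then $\|a_n\|\to\|a\|$ and $\Lip(a)\leq\liminf_n\Lip_n(a_n)$.
\item[(b)] Every $a\in\dom{\Lip}$ is the limit of a sequence with $\Lip_n(a_n)\leq\Lip(a)$.
\item[(c)] If $\|a_n\|$ and $\Lip_n(a_n)$ are bounded, then a subsequence of $(a_n)$ converges.
\end{enumerate}
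The diameters of the state spaces are bounded, so the bound on $\|a_n\|$ in (c) can be achieved by adding scalars. The groups $\ISO(\A_n,\Lip_n)$ also have bounded diameters.

\begin{definition}
For $g_n\in\ISO(\A_n,\Lip_n)$ and $g\in\ISO(\A,\Lip)$, write $g_n\tends g$ when $a_n\tends a$ implies $g_n(a_n)\tends g(a)$. For closed subgroups, write $G_n\tends G$ when every $g\in G$ is the limit of a sequence $g_n\in G_n$, and $G$ contains all limits of subsequences of such sequences.
\end{definition}

The next two lemmas adapt the compactness argument of Fukaya and Yamaguchi \cite{FY}. Passing morphisms to the limit through tunnels is an idea of Latr\'emoli\`ere \cite{Lact,LCauchy}. We prove the statements in the form that we need.

\begin{lemma}\label{element-lemma}
Every sequence $g_n\in\ISO(\A_n,\Lip_n)$ has a subsequence converging to an element of $\ISO(\A,\Lip)$. If $g_n\tends g$ and $h_n\tends h$, then $g_nh_n^{-1}\tends gh^{-1}$ and $\mkD_{\Lip_n}(g_n,h_n)\to\mkD_\Lip(g,h)$.
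\end{lemma}

\begin{proof}
For each $a$ in the unit ball of $\Lip$, choose $a_n\tends a$ as in (b). By (c) and a diagonal argument, we may assume that $g_n(a_n)$ and $g_n^{-1}(a_n)$ converge for all $a$ in a countable norm dense subset of this ball. Automorphisms preserve norms, so by (\ref{norm-eq}) they converge whenever $a_n\tends a$, to limits which depend only on $a$. By (a) and (b), the two limit maps are unital, norm preserving Jordan-Lie morphisms of $\dom{\Lip}$ which do not increase $\Lip$. They are mutually inverse, so they extend to elements of $\ISO(\A,\Lip)$. This construction also shows that limits respect inverses, and they clearly respect products. Finally, (b) gives $\liminf_n\mkD_{\Lip_n}(g_n,h_n)\geq\mkD_\Lip(g,h)$, and (c) gives the opposite bound for the upper limit.
\end{proof}

\begin{lemma}\label{group-lemma}
Every sequence of closed subgroups $G_n\subseteq\ISO(\A_n,\Lip_n)$ has a subsequence converging to a closed subgroup of $\ISO(\A,\Lip)$. If $G_n\tends G$, then $(\A_n,\Lip_n,G_n)$ converges to $(\A,\Lip,G)$ for $\cov$.
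\end{lemma}

\begin{proof}
For $g\in\ISO(\A,\Lip)$ and $h\in\ISO(\A_n,\Lip_n)$, put
\[
\Delta_n(g,h)\coloneqq\sup\big\{\|g(p_n(d))-p_n(d')\|:\TLip_n(d)\leq1,\ \TLip_n(d')\leq1,\ q_n(d')=h(q_n(d))\big\}.
\]
By (c), $g_n\tends g$ if, and only if, $\Delta_n(g,g_n)\to0$. The function $\Delta_n$ is $1$-Lipschitz in $g$, and $\Delta_n(\mathrm{id},\mathrm{id})\leq2\chi_n$. So a subsequence of the functions $g\mapsto\inf_{h\in G_n}\Delta_n(g,h)$ converges uniformly. Along it, $G_n$ converges to the zero set of the limit function. This set is closed, and it is a group by Lemma (\ref{element-lemma}).

Now let $G_n\tends G$. By the compactness of $G$ and by Lemma (\ref{element-lemma}), there are unital maps $\varsigma_n:G\to G_n$ and $\varkappa_n:G_n\to G$ such that $\Delta_n(g,\varsigma_n(g))$ and $\Delta_n(\varkappa_n(h),h)$ tend to zero uniformly. Given any sequence of triples $(g,g',h)$ in (\ref{isoiso-eq}), pass to a subsequence along which all three converge. Their images under $\varsigma_n$ or $\varkappa_n$ have the same limits. By Lemma (\ref{element-lemma}), the two distances in (\ref{isoiso-eq}) then have the same limit. So the left side of (\ref{isoiso-eq}) tends to zero.

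Given a state $\varphi$ of $\A$ or a state $\psi$ of $\A_n$, choose the other so that $\mathsf{mk}_{\TLip_n}(\varphi\circ p_n,\psi\circ q_n)\leq\chi_n$. Then, for all $g$ and $h$,
\[
\mathsf{mk}_{\TLip_n}(\varphi\circ g\circ p_n,\psi\circ h\circ q_n)\leq\Delta_n(g,h)+\chi_n.
\]
So the left side of (\ref{reach-eq}) tends to zero as well.
\end{proof}

\begin{theorem}\label{main-thm}
Assume Hypothesis (\ref{tunnel-hyp}), and let $G_n\subseteq\ISO(\A_n,\Lip_n)$ and $G_\infty\subseteq\ISO(\A,\Lip)$ be closed subgroups. The following are equivalent:
\begin{enumerate}
\item $(\A_n,\Lip_n,G_n)$ converges to $(\A,\Lip,G_\infty)$ for $\cov$;
\item every limit of a subsequence of $(G_n)$ is conjugate to $G_\infty$ in $\ISO(\A,\Lip)$.
\end{enumerate}
Suppose that $G_\infty$ contains all these limit groups, as it does when $G_\infty=\ISO(\A,\Lip)$. Then (1) and (2) are also equivalent to each of the following:
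\begin{enumerate}
\item[(3)] the metric spaces $G_n$ converge to $G_\infty$ for the Gromov-Hausdorff distance;
\item[(4)] every $g\in G_\infty$ is the limit of a sequence $g_n\in G_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The systems $(\A,\Lip,G)$ and $(\A,\Lip,G_\infty)$ are at distance zero exactly when the two groups are conjugate. So (1) and (2) are equivalent by Lemma (\ref{group-lemma}). We recalled above that (1) implies (3). Assume (3), and let $G\subseteq G_\infty$ be the limit of a subsequence. By Lemma (\ref{group-lemma}), $G$ is isometric to $G_\infty$. A compact metric space is not isometric to a proper subset of itself, so $G=G_\infty$. As this holds for all subsequences, (4) follows. Finally, (4) gives $G_n\tends G_\infty$, and hence (1).
\end{proof}

\subsection{Bridge Builders}

Now let $(\A_n)_{n\in\N}$ be an increasing sequence of unital C*-subalgebras of $\A$ with dense union. Rephrasing \cite{FLP}, a \emph{bridge builder} is an automorphism $\pi$ of $\A$ such that the Hausdorff distance, in norm, between $\pi(\{\Lip\leq1\})$ and $\{\Lip_n\leq1\}$ tends to zero. Choose $\eps_n\to0$ larger than these distances. By \cite[Section 2]{FLP}, the seminorms
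\[
\max\{\Lip(a),\ \Lip_n(b),\ \|\pi(a)-b\|/\eps_n\}
\]
on $\A\oplus\A_n$ define tunnels with extents tending to zero. For these tunnels, $a_n\tends a$ means that $\Lip_n(a_n)$ is bounded and $a_n\to\pi(a)$. By density,
\begin{equation}\label{pointwise-eq}
g_n\tends g\iff g_n(x)\to\pi g\pi^{-1}(x)\text{ for all }x\in\textstyle\bigcup_k\A_k.
\end{equation}
Thus Condition (4) of Theorem (\ref{main-thm}) is a matter of pointwise convergence.

\begin{corollary}\label{proj-cor}
Let $\pi$ be a bridge builder. Let $G_n\subseteq\ISO(\A_n,\Lip_n)$ be closed subgroups such that every element of $G_{n+1}$ restricts to an element of $G_n$. Let $K=\varprojlim G_n$ be the group of automorphisms of $\A$ which restrict to an element of $G_n$ for every $n$. Then $\pi^{-1}K\pi$ is a closed subgroup of $\ISO(\A,\Lip)$, and
\[
\lim_{n\to\infty}\cov\big((\A_n,\Lip_n,G_n),(\A,\Lip,\pi^{-1}K\pi)\big)=0.
\]
If $\pi\in\ISO(\A,\Lip)$, the limit is also $(\A,\Lip,K)$.
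\end{corollary}

\begin{proof}
Let $\alpha\in K$. By Lemma (\ref{element-lemma}) and (\ref{pointwise-eq}), $\pi^{-1}\alpha\pi$ is an isometry and is the limit of the restrictions of $\alpha$. Conversely, let $g_n\in G_n$ converge to $g$ along a subsequence. For $n\geq k$, the restriction of $g_n$ to $\A_k$ lies in the compact group $G_k$. So $\pi g\pi^{-1}\in K$. Hence $G_n\tends\pi^{-1}K\pi$, and Lemma (\ref{group-lemma}) applies.
\end{proof}

We also obtain a converse for general proper groups $G_n$, acting by isometries $\alpha_n^g$. Fix $\eps_n$-iso-isos $\varsigma_n:G_\infty\to G_n$, $\varkappa_n:G_n\to G_\infty$, with $\eps_n\to0$. Following \cite{BCFL}, an automorphism $\pi$ is a \emph{covariant bridge builder} if there are $\gamma_n\to0$ with the following two properties. For each $a$ with $\Lip(a)\leq1$, there is $b$ with $\Lip_n(b)\leq1$ and $\|\pi\alpha_\infty^g(a)-\alpha_n^{\varsigma_n(g)}(b)\|\leq\gamma_n$ for all $g\in G_\infty[1/\eps_n]$. For each such $b$, there is such an $a$ with $\|\pi\alpha_\infty^{\varkappa_n(h)}(a)-\alpha_n^h(b)\|\leq\gamma_n$ for all $h\in G_n[1/\eps_n]$.

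\begin{theorem}\label{converse-thm}
Assume that $(\A_n,\Lip_n,G_n,\alpha_n)$ converges to $(\A,\Lip,G_\infty,\alpha_\infty)$ for $\cov$, and that $\pi$ is a bridge builder. Then every subsequence has a further subsequence which admits, for suitable iso-isos, a covariant bridge builder $\pi\circ\theta$ with $\theta\in\ISO(\A,\Lip)$.
\end{theorem}

\begin{proof}
Take tunnels and iso-isos satisfying (\ref{isoiso-eq}) and (\ref{reach-eq}) with $\eps_n\to0$. Run the proof of Lemma (\ref{element-lemma}) for the identity maps of the $\A_n$, using these tunnels on the domain and those given by $\pi$ on the range. Along a subsequence, we get $\theta\in\ISO(\A,\Lip)$ such that $a_n\tends a$ implies $a_n\to\pi\theta(a)$. By (c),
\[
\beta_n\coloneqq\sup\{\|\pi\theta(p_n(d))-q_n(d)\|:\TLip_n(d)\leq1\}\longrightarrow0.
\]
Let $a=p_n(d)$ and $b=q_n(d)$ with $\TLip_n(d)\leq1$; either of $a,b$ can be prescribed. For $g\in G_\infty[1/\eps_n]$, lift $\alpha_n^{\varsigma_n(g)}(b)$ to $d'$ with $\TLip_n(d')\leq1$. Using (\ref{reach-eq}) at $g$ for $d$, and at the unit for $d'$, we get $\|\alpha_\infty^g(a)-p_n(d')\|\leq2\eps_n$. So the first property holds with $\gamma_n=\beta_n+2\eps_n$. The second follows in the same way, by lifting $\alpha_\infty^{\varkappa_n(h)}(a)$.
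\end{proof}

\begin{remark}
A covariant bridge builder is a bridge builder, so the hypothesis is necessary along subsequences. Comparability of the seminorms implies it along subsequences \cite[Theorem 2.22]{FLP}. As in that theorem, subsequences cannot be avoided, although the converse in \cite{BCFL} is stated without them. To see this, take trivial groups and $\A_n=\A=\C^3$, and let $\Lip_n$ alternate between $\Lip$ and its image under a non-isometric permutation.
\end{remark}

\section{Applications}\label{app-sec}

In this section, $\Iso_n\subseteq\ISO_n$ denote the two isometry groups of the $n$-th spectral triple, for $n\in\N\cup\{\infty\}$. Convergence of groups means convergence of their actions for $\cov$.

\subsection{AF Algebras}

We first construct limits with more symmetry than their approximations.

\begin{example}\label{flip-ex}
Suppose that $\lambda_k-\lambda_l=s>0$ for infinitely many pairs. Choose $r<l_1<k_1<l_2<k_2<\cdots$ with $\lambda_r>s$, $\lambda_{k_j}=\lambda_{l_j}+s$ and $\lambda_{l_j}\geq2^j$. Choose $t_0>t_1>0$ with $t_0+t_1=1$ and $\lambda_r(t_0-t_1)=s$.

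Let $Y=\{0,1\}^{\N}$, with the uniform product measure $\nu$, and let $\B_j\subseteq C(Y)$ consist of the functions of the first $j$ coordinates. Put $\A\coloneqq C(Y)\oplus C(Y)$ and $\tau\coloneqq t_0\nu\oplus t_1\nu$. Let $\A_n\coloneqq\C1$ for $n<r$, and
\[
\A_n\coloneqq\B_{\#\{j:\,l_j\leq n\}}\oplus\B_{\#\{j:\,k_j\leq n\}}\qquad(n\geq r).
\]
Then $\W_n=0$ unless $n$ is $0$, $r$, $l_j$ or $k_j$. If $\Lip(a)\leq1$, then $\|\Dirac a\|_2\leq1$. So the components of $a$ in $\W_{l_j}$ and $\W_{k_j}$ have norm at most $(2^j/t_1)^{1/2}/\lambda_{l_j}$, which is summable in $j$. Hence $\{a:\Lip(a)\leq1,\tau(a)=0\}$ is totally bounded, and the triple is metric.

Let $R_0$ and $R_j$ be the projections of $L^2(\nu)$ onto $\B_0$ and $\B_j\ominus\B_{j-1}$. Identify $\Hilbert$ with $L^2(\nu)\oplus L^2(\nu)$ by $(x,y)\mapsto(\sqrt{t_0}\,x,\sqrt{t_1}\,y)$. Then
\[
\Dirac=\begin{pmatrix}D_0&-\lambda_r\sqrt{t_0t_1}\,R_0\\-\lambda_r\sqrt{t_0t_1}\,R_0&D_0\end{pmatrix}+\begin{pmatrix}0&0\\0&s\end{pmatrix},\qquad D_0\coloneqq\lambda_rt_1R_0+\sum_{j\geq1}\lambda_{l_j}R_j.
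\]
The first matrix commutes with the exchange of the two summands, and the second commutes with $\A$. So the exchange belongs to $\ISO_\infty$. It preserves none of the algebras $\A_{l_j}=\B_j\oplus\B_{j-1}$.

For the eigenvalues $0,2,4,5,16,17,64,65,\ldots$, we may take $r=1$, $l_j=2j$ and $k_j=2j+1$. All the inclusions are then strict.
\end{example}

\begin{theorem}\label{AF-thm}
Assume Hypothesis (\ref{AF-hyp}).
\begin{enumerate}
\item $\Iso_n$ converges to $\Iso_\infty$, which has finite index in $\ISO_\infty$.
\item $\ISO_n$ converges to $\ISO_\infty$ if, and only if, there is $N$ such that $\alpha(\A_n)=\A_n$ for all $\alpha\in\ISO_\infty$ and $n\geq N$.
\item If $\A$ has no nontrivial central projection, then $\ISO_\infty=\Iso_\infty$ and $\ISO_n$ converges to $\ISO_\infty$.
\item For a given sequence $(\lambda_n)_{n\in\N}$, the groups $\ISO_n$ converge to $\ISO_\infty$ for all data satisfying Hypothesis (\ref{AF-hyp}) if, and only if, no $s>0$ equals $\lambda_k-\lambda_l$ for infinitely many pairs $(k,l)$.
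\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{compress-eq}) and (\ref{uniform-eq}), the identity is a bridge builder.

(1) For every $n\leq\infty$, the group $\Iso_n$ consists of the automorphisms of $\A_n$ which preserve $\tau$ and each $\A_k$, $k\leq n$ \cite[Theorem 3.1]{BC}. So restriction maps $\Iso_{n+1}$ into $\Iso_n$, and the projective limit is $\Iso_\infty$. We conclude by Corollaries (\ref{proj-cor}) and (\ref{index-cor}).

(2) If $\alpha$ preserves $\A_n$ for all large $n$, then it is the limit of its restrictions, which lie in $\ISO_n$. So the condition is sufficient, by Theorem (\ref{main-thm}). Conversely, assume convergence, and let $\alpha\in\ISO_\infty$. By Theorem (\ref{main-thm}) and (\ref{pointwise-eq}), $\alpha$ is a pointwise limit of elements $g_n\in\ISO_n$. As in Section (\ref{AF-sec}), we may assume that $\A_1$ contains a nontrivial projection $p$. For large $n$, the map $\beta\coloneqq\alpha^{-1}\circ g_n$ satisfies $\|\beta(p)-p\|<1$, and so $\tau(\beta(p))=\tau(p)$. Theorem (\ref{trace-thm}) gives $\alpha^{-1}(\A_n)=\beta(\A_n)=\A_n$. The threshold for $n$ can be chosen independently of $\alpha$, because $\Iso_\infty$ has finite index.

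(3) This follows from Theorem (\ref{connected-thm}) and (2).

(4) If some $s>0$ occurs infinitely often, then convergence fails in Example (\ref{flip-ex}), by (2). Otherwise, let $\alpha\in\ISO_\infty$. By Theorem (\ref{shift-thm}), only finitely many pairs with $k\neq l$ satisfy $Q_k\alpha^{-1}(\W_l)\neq0$. If $n$ exceeds all their entries, then $\alpha^{-1}(\A_n)\subseteq\A_n$, with equality by dimension. Convergence follows as in (2).
\end{proof}

\subsection{Noncommutative Solenoids}

Let $p$ be a prime and $d\geq2$. Let $\Gamma=\Gamma_\infty\coloneqq\Z[1/p]^d$ be the union of the groups $\Gamma_n\coloneqq p^{-n}\Z^d$. Fix a $2$-cocycle $\sigma$ on $\Gamma$, and let $\A_n\coloneqq C^*(\Gamma_n,\sigma)$, with canonical unitaries $u_g$. Let $|\cdot|$ be any norm on $\R^d$, let $n(g)\coloneqq\min\{n\in\N:g\in\Gamma_n\}$, and put $\mathbb{F}(g)\coloneqq p^{n(g)}$. Let $\gamma_1,\gamma_2$ be anticommuting self-adjoint unitaries on a finite dimensional space $E$. On $\ell^2(\Gamma_n)\otimes E$, consider
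\[
\Dirac_n\coloneqq|\cdot|\otimes\gamma_1+\mathbb{F}\otimes\gamma_2.
\]
These spectral triples are metric, and the identity is a bridge builder for them; see \cite[Section 4]{FLP} and \cite[Section 4.4]{BCFL}. The dual action embeds $\widehat\Gamma$ in $\Iso_\infty$.

\begin{theorem}
Every $\alpha\in\ISO_\infty$ has the form $\alpha(u_g)=c(g)u_{\theta g}$, where $|c(g)|=1$ and $\theta\in GL_d(\Z)$ preserves $|\cdot|$. Moreover $\ISO_\infty=\Iso_\infty$, and both $\ISO_n$ and $\Iso_n$ converge to this group.
\end{theorem}

\begin{proof}
The compact group $\ISO_\infty$ has an invariant state. This state is invariant under $\widehat\Gamma$, so it is the canonical trace. Hence $\ISO_\infty$ acts unitarily on $\ell^2(\Gamma)$. Its identity component $G$ contains the connected group $\widehat\Gamma$.

We claim that $G=\widehat\Gamma$. By the Peter-Weyl theorem, $\ell^2(\Gamma)$ is a sum of finite dimensional irreducible $G$-modules. Each such module $V$ is $\widehat\Gamma$-invariant, so it is spanned by some of the $u_g$. The image $K$ of $G$ in the unitary group of $V$ is a compact connected Lie group. Let $T$ be a maximal torus of $K$ containing the image of $\widehat\Gamma$. The group $K$ acts on the span of $VV^*$ in $\A_\infty$, and its center acts trivially there by Schur's lemma. An irreducible representation of $K$ which is trivial on the center has its weights in the root lattice, and so has a nonzero $T$-fixed vector \cite[\S\S13.4, 21.3]{Humphreys}. Here such vectors are fixed by $\widehat\Gamma$, so they are scalars. Therefore $VV^*\subseteq\C1$, and $\dim V=1$. Thus $G$ multiplies each $u_g$ by a scalar, which proves the claim.

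So $\widehat\Gamma$ is normal in $\ISO_\infty$, and each $\alpha\in\ISO_\infty$ permutes its spectral subspaces. Hence $\alpha(u_g)=c(g)u_{\theta g}$ for an automorphism $\theta$ of $\Gamma$, which is given by a rational matrix.

For $g\neq0$, put $\ell(g)\coloneqq\Lip_\infty(u_g+u_g^*)$. Thanks to the dual action, multiplying $u_g$ by a phase does not change this number. So $\ell(\theta g)=\ell(g)$. For a real function $\phi$ on $\Gamma$, the operator $[\phi,u_g+u_g^*]$ is a direct sum, over the cosets of $\Z g$, of tridiagonal matrices with zero diagonal. Their entries have moduli $|\phi(h+g)-\phi(h)|$, and their norms depend only on these moduli. For $\phi=|\cdot|$, the moduli are at most $|g|$, with equality on $\Z g$, so the norm is $2|g|$. For $\phi=\mathbb{F}$, they are at most $p^{n(g)}-1$, with equality at $h=0$ and $h=-g$. Therefore $\ell(g)=2|g|$ on $\Z^d$, and in general
\[
\sqrt2\,(p^{n(g)}-1)-2|g|\leq\ell(g)\leq2(p^{n(g)}-1)+2|g|.
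\]

It follows that $\theta$ preserves $|\cdot|$ on the finite index subgroup $\Z^d\cap\theta^{-1}\Z^d$ of $\Z^d$, hence everywhere. Suppose that $v\in\Z^d$ and $\theta v\notin\Z^d$. For $g=p^{-m}v$, we have $n(g)\leq m$ and $n(\theta g)\geq m+1$. This gives $\sqrt2(p^{m+1}-1)\leq2(p^m-1)+4p^{-m}|v|$, which fails for large $m$. The same applies to $\theta^{-1}$, so $\theta\in GL_d(\Z)$.

Thus $\theta$ preserves $|\cdot|$, $\mathbb{F}$ and each $\Gamma_n$. The unitary of $\ell^2(\Gamma)$ induced by $\alpha$, tensored with the identity of $E$, therefore commutes with $\Dirac_\infty$ and preserves each $\ell^2(\Gamma_n)\otimes E$. So $\alpha\in\Iso_\infty$, and $\alpha$ restricts to an element of $\Iso_n$ for every $n$. Both convergences follow from Condition (4) of Theorem (\ref{main-thm}).
\end{proof}

\end{document}
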